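# A short proof of boundary $C^{1,\alpha}$ regularity for degenerate fully nonlinear Neumann problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee and Verma proved that viscosity solutions of $|Du|^\beta F(D^2u,x)=f$ with Hölder continuous Neumann data are $C^{1,\alpha}$ up to the boundary. Their proof, and the later ones, obtain compactness from a boundary Krylov–Safonov theory for degenerate equations. We replace that theory by one application of the maximum principle. The test function has a concave corner, placed so that its slope jumps over the value at which the equation degenerates. We quote only the theorem on sums and the $C^{1,\alpha}$ estimate for the homogeneous, uniformly elliptic model problem.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a $C^2$ domain with inner unit normal $\nu$, and let $\beta\ge0$. We study

$$
|Du|^\beta F(D^2u,x)=f\quad\text{in }\Omega\cap B_1,\qquad \partial_\nu u=g\quad\text{on }\partial\Omega\cap B_1. \tag{1}
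$$

Using the outer normal only changes the sign of $g$. For symmetric matrices $M,N$, with $\|\cdot\|$ the operator norm, we assume

$$
\lambda\|N\|\le F(M+N,x)-F(M,x)\le\Lambda\|N\|\qquad\text{if }N\ge0, \tag{2}
$$

$$
|F(M,x)-F(M,y)|\le\omega(|x-y|)\,\|M\|. \tag{3}
$$

Here $0<\lambda\le\Lambda$, and $\omega$ is an arbitrary nondecreasing modulus of continuity. By (3), $F(0,x)$ is a constant, which we write $F(0)$. Let $\bar\alpha=\bar\alpha(n,\lambda,\Lambda)\in(0,1)$ be the exponent of the model problem in Theorem A below.

**Main Theorem.** *Assume (2) and (3). Let $f$ be bounded and continuous in $\Omega\cap B_1$, let $g\in C^{\alpha_0}(\partial\Omega\cap B_1)$ with $\alpha_0>0$, and let*

$$
0<\alpha<\bar\alpha,\qquad \alpha\le\min\Big\{\alpha_0,\frac1{1+\beta}\Big\}.
$$

*Then every viscosity solution of (1) belongs to $C^{1,\alpha}(\overline\Omega\cap\overline B_{1/2})$, and*

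$$
\|u\|_{C^{1,\alpha}(\overline\Omega\cap\overline B_{1/2})}\le C\Big(\|u\|_{L^\infty(\Omega\cap B_{3/4})}+\|f\|_{L^\infty}^{1/(1+\beta)}+\|g\|_{C^\alpha}+|F(0)|\Big), \tag{4}
$$

*where $C$ depends only on $n,\lambda,\Lambda,\omega,\beta,\alpha$ and $\Omega$.*

This contains the main theorem of Banerjee and Verma [BV, Theorem 2.1].

### Previous proofs

Imbert and Silvestre [IS1] proved the interior theorem by Caffarelli's compactness method [Ca]. Subtracting an affine function and rescaling turns $|Du|^\beta$ into $|Dv-\xi|^\beta$, where $\xi\in\mathbb R^n$ is uncontrolled. The main difficulty is to prove compactness uniformly in $\xi$.

For the Neumann problem, [BV] does this with two separate theories.

- For bounded $\xi$, it proves a boundary $L^\varepsilon$ estimate using sliding cusps, a barrier and a Calderón–Zygmund decomposition. This builds on [IS2].
- For large $\xi$, it develops a boundary version of the sliding paraboloid method of [S, CF], with a new covering lemma.

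It also flattens the boundary and invokes the interior theorem of [IS1].

Ricarte [R] obtained the sharp range of exponents for $F=F(M)$, taking the compactness from [BV]. Byun, Kim and Oh [BKO] treated oblique conditions on $C^1$ domains. They replaced the two theories by one boundary Hölder estimate, uniform in $\xi$, which they proved by combining sliding paraboloids and cusps. Theirs is the most economical earlier route that I know. The 2026 extensions [BKK, H] quote their estimate.

The more elementary Ishii–Lions method [IL] has been applied to Neumann problems, for example in [BDL, P]. However, the authors of [BV] report that they could not adapt it to large $\xi$ with local, nonhomogeneous boundary data.

### What is new

The contribution is the proof, which rests on two observations.

1. **A corner avoids the degeneracy.** In the Ishii–Lions method we use the modulus $2L\sqrt s+40\min\{s,\sigma\}$. The square root absorbs the dependence of $F$ on $x$. The corner $\sigma$ is placed so that the slope jumps over $|\xi|$. Since the modulus is a minimum of two smooth functions, the corner causes no difficulty in testing. One computation covers every $\xi$.

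2. **It suffices to localize at interior points.** A penalty $16|x-z|^2$, with $z$ strictly inside the limiting half-space, has a normal derivative of strict sign. After rescaling, this dominates both the Neumann datum and the curvature. The resulting estimate holds only from an index depending on $z$, but this is enough for compactness up to the boundary.

We then run a single iteration at all points, interior or not. The argument needs no measure estimate, no flattening, no separate theories for small and large slopes, and no earlier result on degenerate equations.

The iteration follows [Ca, IS1]. Step 3 of Lemma 2 is a version of [IS1, Lemma 6], whose proof also uses a corner. The use of an approximate Hölder estimate to get compactness is familiar from [S]. The Hölder estimates of [BV, BKO] apply to more general equations than Lemma 1 does. We do not reprove them, since the Main Theorem does not need them.

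## 2. Conventions and the two quoted results

We use the definition of [LZ], as does [BV]. A function $u\in C(\overline\Omega\cap B_1)$ is a *subsolution* of (1) if, whenever $\phi\in C^2$ and $u-\phi$ has a local maximum relative to $\overline\Omega$ at $x\in\overline\Omega\cap B_1$,

$$
|D\phi(x)|^\beta F(D^2\phi(x),x)\ge f(x)\ \text{ if }x\in\Omega,\qquad \partial_\nu\phi(x)\ge g(x)\ \text{ if }x\in\partial\Omega .
$$

A *supersolution* satisfies the reverse inequalities at local minima. A *solution* is both.

For continuous $w$, the closed superjet $\bar J^+w(x)$ is the set of limits of pairs $(D\phi_j(x_j),D^2\phi_j(x_j))$, where $x_j\to x$ and $w-\phi_j$ has a local maximum at $x_j$. The closed subjet $\bar J^-w(x)$ is defined with minima.

**Theorem A** (model problem; [MS, Theorem 6.1] and [CC, Corollary 5.7]). *There are $\bar\alpha\in(0,1)$ and $C_0$, depending only on $n,\lambda,\Lambda$, with the following property. Let $G=G(M)$ satisfy (2) and $G(0)=0$. Let $H=\{x_n>-t\}$ with $t\ge0$. Suppose that $|v|\le2$ and $v$ solves*

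$$
G(D^2v)=0\ \text{ in }H\cap B_{1/2},\qquad \partial_nv=0\ \text{ on }\partial H\cap B_{1/2}. \tag{5}
$$

*Then $v\in C^{1,\bar\alpha}(\overline H\cap\overline B_{1/4})$, and on this set $|Dv|\le C_0$ and $[Dv]_{C^{\bar\alpha}}\le C_0$.*

The references state this for a half-ball and for a ball. To get the form above, use the ball $B_{1/32}(x)$ if it lies in $H$. Otherwise use the half-ball of radius $1/8$ centred at the projection of $x$ on $\partial H$.

The condition $\partial_nv=0$ then holds pointwise on $\partial H\cap B_{1/4}$. Indeed, suppose $\partial_nv<-\tau<0$ near a point $x_0$ of this set. For large $R$, the function $v+\tau x_n-R|x'-x_0'|^2$ has a local maximum on $\partial H$, contrary to the definition. The other sign is symmetric.

**Theorem B** (theorem on sums; [CIL, Theorem 3.2]). *Let $w_1,w_2$ be continuous on an open set. Suppose that $w_1(x)-w_2(y)-\psi(x-y)$ has a local maximum at $(\hat x,\hat y)$, and that $\psi$ is $C^2$ near $\hat x-\hat y$. Put $q=D\psi(\hat x-\hat y)$ and $Z=D^2\psi(\hat x-\hat y)$. For every $\theta>0$ there are $(q,X)\in\bar J^+w_1(\hat x)$ and $(q,Y)\in\bar J^-w_2(\hat y)$ such that, for all $\zeta,\eta\in\mathbb R^n$,*

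$$
-\big(\theta^{-1}+2\|Z\|\big)\big(|\zeta|^2+|\eta|^2\big)\le X\zeta\cdot\zeta-Y\eta\cdot\eta\le(Z+2\theta Z^2)(\zeta-\eta)\cdot(\zeta-\eta).
$$

## 3. Compactness

This section concerns the sequences produced by rescaling (1). Let $\delta_k\to0$. Let $\Omega_k$ be $C^2$ domains with inner normals $\nu_k$ and with $0\in\overline\Omega_k$. Put $D_k=\overline\Omega_k\cap\overline B_1$. We make three assumptions.

**(H1)** We have $\Omega_k\cap B_2=\{x\in B_2:x_n>\gamma_k(x')\}$, where $\gamma_k$ converges in $C^1(\{|x'|\le2\})$ to a constant $-t\le0$. Moreover,

$$
(x-y)\cdot\nu_k(x)\le\delta_k|x-y|^2\qquad\text{for }x\in\partial\Omega_k\cap B_1,\ y\in D_k.
$$

**(H2)** The operators $F_k$ satisfy (2), and for $x,y\in D_k$,

$$
|F_k(0,x)|\le\delta_k,\qquad |F_k(M,x)-F_k(M,y)|\le\delta_k\|M\|.
$$

**(H3)** The functions $v_k\in C(D_k)$ satisfy $|v_k|\le2$ and solve

$$
|Dv_k-\xi_k|^\beta F_k(D^2v_k,x)=f_k\ \text{ in }\Omega_k\cap B_1,\qquad \partial_{\nu_k}v_k=g_k\ \text{ on }\partial\Omega_k\cap B_1,
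$$

where $|f_k|,|g_k|\le\delta_k$ and the vectors $\xi_k\in\mathbb R^n$ are arbitrary.

Write $H=\{x_n>-t\}$. The interior case is included by taking $\gamma_k\equiv-2$.

**Lemma 1.** *Let $L=(5+128\Lambda)/\lambda$. For each $z\in H\cap B_{1/2}$ there is $k(z)$ such that, for $k\ge k(z)$,*

$$
|v_k(x)-v_k(z)|\le3L|x-z|^{1/2}\qquad\text{for all }x\in D_k .
$$

*Proof.* By (H1), $(z-x)\cdot\nu_k(x)\to z_n+t>0$ uniformly for $x\in\partial\Omega_k\cap B_1$. So for all large $k$ we have $z\in\Omega_k$, $\delta_k\le\min\{1,\lambda/12\}$, and

$$
32\,(z-x)\cdot\nu_k(x)>(2L+1)\delta_k\qquad\text{for all }x\in\partial\Omega_k\cap B_1. \tag{6}
$$

Fix such a $k$. Let $\sigma=L^2/(|\xi_k|-20)^2$ if $|\xi_k|>20$, and let $\sigma=\infty$ otherwise. Define

$$
\varphi(s)=2L\sqrt s+40\min\{s,\sigma\},\qquad \chi(x)=16|x-z|^2,
$$

$$
\Phi(x,y)=v_k(x)-v_k(y)-\varphi(|x-y|)-\chi(x)-\chi(y).
$$

We claim that $\Phi\le0$ on $D_k\times D_k$. The lemma follows by setting one variable equal to $z$, because $\varphi(s)+16s^2\le3L\sqrt s$ for $s\le3/2$.

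Suppose instead that $\Phi$ has a positive maximum at $(x,y)$. Then $x\ne y$ and $\chi(x)+\chi(y)<4$. Hence $x,y\in B_{1/2}(z)\subset B_1$, and $|D\chi|\le16$ at both points. Put $s=|x-y|\in(0,1)$ and $e=(x-y)/s$.

*Step 1: the gradients avoid $\xi_k$.* If $s\le\sigma$, let $\tilde\varphi(r)=2L\sqrt r+40r$. If $s>\sigma$, let $\tilde\varphi(r)=2L\sqrt r+40\sigma$. In both cases $\tilde\varphi\ge\varphi$, with equality at $s$. So $(x,y)$ remains a maximum point when $\varphi$ is replaced by $\tilde\varphi$, which is smooth for $r>0$.

Let $m=\tilde\varphi'(s)$. By the choice of $\sigma$,

$$
m=Ls^{-1/2}+40\ge|\xi_k|+20\ \text{ if }s\le\sigma,\qquad m=Ls^{-1/2}\le|\xi_k|-20\ \text{ if }s>\sigma.
$$

Freezing one variable at a time, we see that $v_k$ is touched from above at $x$, and from below at $y$, by smooth functions with gradients

$$
q_1=me+D\chi(x),\qquad q_2=me-D\chi(y).
$$

These satisfy

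$$
|q_i-\xi_k|\ge20-16>1\qquad(i=1,2). \tag{7}
$$

Also $0<m\le2Ls^{-1/2}$, since $L\ge40$ and $s<1$.

*Step 2: both points are interior.* If $x\in\partial\Omega_k$, the boundary condition, (H1) and (6) give

$$
-\delta_k\le q_1\cdot\nu_k(x)\le\delta_k\,ms+32(x-z)\cdot\nu_k(x)<2L\delta_k-(2L+1)\delta_k=-\delta_k,
$$

which is absurd. If $y\in\partial\Omega_k$, the same computation applies to $-q_2\cdot\nu_k(y)$, with $x$ and $y$ interchanged.

*Step 3: the equation gives a contradiction.* Put $\mu=-\tilde\varphi''(s)=\tfrac12Ls^{-3/2}\ge L/2$. Let $Z$ be the Hessian of $\tilde\varphi(|\cdot|)$ at $x-y$. Then $Ze=-\mu e$, and the other eigenvalues of $Z$ equal $m/s\in(0,4\mu]$.

Apply Theorem B with $w_1=v_k-\chi$, $w_2=v_k+\chi$ and $\theta=1/(4\mu)$. The choices $\zeta=\eta$, then $\zeta=-\eta=e$, then $\eta=0$ give, respectively,

$$
X\le Y,\qquad (Y-X)e\cdot e\ge2\mu,\qquad\|X\|\le12\mu .
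$$

We have $(q_1,X+32I)\in\bar J^+v_k(x)$ and $(q_2,Y-32I)\in\bar J^-v_k(y)$. Since $F_k$ is continuous and $|f_k|\le1$, the equation and (7) yield

$$
F_k(X+32I,x)\ge-1,\qquad F_k(Y-32I,y)\le1 .
$$

By (H2),

$$
2+64\Lambda\ \ge\ F_k(Y,y)-F_k(X,x)\ \ge\ \lambda\|Y-X\|-\delta_k\|X\|\ \ge\ (2\lambda-12\delta_k)\mu\ \ge\ \frac{\lambda L}2 .
$$

This contradicts the choice of $L$. ∎

**Lemma 2.** *There are an operator $G$ as in Theorem A and a solution $v\in C(\overline H\cap B_{1/2})$ of (5), with $|v|\le2$, such that after passing to a subsequence*

$$
v_k(x_k)\to v(x)\qquad\text{whenever }x_k\in D_k\text{ and }x_k\to x\in B_{1/2}. \tag{8}
$$

*The same holds along every further subsequence.*

*Proof. Step 1: convergence.* The functions $F_k(\cdot,0)$ are $\Lambda$-Lipschitz. By (H2) and the Arzelà–Ascoli theorem, we may assume that $F_k(M,x)\to G(M)$ uniformly for $x\in D_k$ and bounded $M$. The limit satisfies (2) and $G(0)=0$. We may also assume that $\xi_k\to\xi\in\mathbb R^n\cup\{\infty\}$, and that $v_k(z)$ converges to a limit $v(z)$ for every $z$ in a countable dense subset of $H\cap B_{1/2}$.

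By Lemma 1, $v$ is Hölder continuous on this subset, so it extends continuously to $\overline H\cap B_{1/2}$. Let $x_k\to x$ as in (8). Then $x\in\overline H$, and for each $z$ in the dense subset,

$$
\limsup_k|v_k(x_k)-v(z)|\le3L|x-z|^{1/2}.
$$

Letting $z\to x$ proves (8).

It remains to show that $v$ is a subsolution of (5). The supersolution property then follows by considering $-v_k$, $-\xi_k$ and $-F_k(-M,x)$.

*Step 2: passing to the limit.* Suppose $v-\phi$ has a local maximum at $x_0\in\overline H\cap B_{1/2}$. We claim that

$$
G(D^2\phi(x_0))\ge0,\quad\text{or}\quad D\phi(x_0)=\xi,\quad\text{or}\quad\big(x_0\in\partial H\text{ and }\partial_n\phi(x_0)\ge0\big). \tag{9}
$$

Adding $|x-x_0|^4$ to $\phi$, we may assume the maximum is strict. Maximize $v_k-\phi$ over the intersection of $D_k$ with a small fixed closed ball around $x_0$. Since $x_0$ is a limit of points of $D_k$, (8) shows that the maximum points $x_k$ tend to $x_0$.

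If infinitely many $x_k$ lie on $\partial\Omega_k$, the third alternative follows from the boundary condition and (H1). Otherwise, for large $k$,

$$
|D\phi(x_k)-\xi_k|^\beta F_k(D^2\phi(x_k),x_k)\ge-\delta_k .
$$

If $D\phi(x_0)\ne\xi$, the first factor stays bounded away from zero, and the first alternative follows.

*Step 3: the equation.* Suppose $v-\phi$ has a local maximum at $x_0\in H\cap B_{1/2}$ and $G(D^2\phi(x_0))<0$. Replace $\phi$ by its second-order Taylor polynomial plus a small positive multiple of $|x-x_0|^2$. Then the maximum is strict, and $\phi$ has a constant Hessian $M$ with $G(M)<0$. By (9), $D\phi(x_0)=\xi$. Since $G(M)<G(0)$, there is a unit vector $e$ with $Me=-\mu e$ and $\mu>0$.

For small $\tau>0$, the function $v-\phi+\tau|(x-x_0)\cdot e|$ has a local maximum at some $x_1\in H\cap B_{1/2}$. Changing the sign of $e$ if necessary, assume $(x_1-x_0)\cdot e\ge0$. Put $\tilde\phi=\phi-\tau(x-x_0)\cdot e$. Then $v-\tilde\phi$ also has a local maximum at $x_1$. But $D^2\tilde\phi=M$ and

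$$
(D\tilde\phi(x_1)-\xi)\cdot e=-\mu\,(x_1-x_0)\cdot e-\tau<0 .
$$

So all three alternatives in (9) fail for $\tilde\phi$ at $x_1$, a contradiction.

*Step 4: the boundary condition.* This step is standard. Suppose $v-\phi$ has a local maximum at $x_0\in\partial H\cap B_{1/2}$ and $\partial_n\phi(x_0)<0$. Choose $0<\tau<-\partial_n\phi(x_0)$ with $D\phi(x_0)+\tau e_n\ne\xi$, and set

$$
\tilde\phi=\phi+\tau(x_n+t)-R(x_n+t)^2 .
$$

By (2), $G(D^2\tilde\phi(x_0))<0$ for large $R$. Near $x_0$ in $\overline H$ we have $\tilde\phi\ge\phi$, with equality at $x_0$. So $v-\tilde\phi$ has a local maximum at $x_0$, and again all three alternatives in (9) fail. ∎

## 4. Proof of the Main Theorem

Let $A$ be any number larger than the bracket in (4). Replace $u,F,f,g$ by $u/A$, $F(AM,x)/A$, $f/A^{1+\beta}$, $g/A$. This preserves (1)–(3). We may therefore assume that the problem is *normalized*:

$$
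|u|\le1\ \text{ in }\overline\Omega\cap B_{3/4},\qquad|f|\le1,\qquad\|g\|_{C^\alpha}\le1,\qquad|F(0)|\le1 .
$$

From now on, constants depend only on $n,\lambda,\Lambda,\omega,\beta,\alpha,\Omega$.

Since $\Omega$ is $C^2$, the normal $\nu$ is Lipschitz on $\partial\Omega\cap\overline B_1$. The uniform exterior ball condition gives a constant $\kappa$ with

$$
(x-y)\cdot\nu(x)\le\kappa|x-y|^2\qquad\text{for }x\in\partial\Omega\cap\overline B_1,\ y\in\overline\Omega. \tag{10}
$$

Let $K=\overline\Omega\cap\overline B_{1/2}$. For $x_0\in K$, $0<r\le1/8$, $p\in\mathbb R^n$ and $a>0$, say that $u$ is *$(p,a)$-flat in $B_r(x_0)$* if

$$
|u(x)-u(x_0)-p\cdot(x-x_0)|\le ar\ \text{ on }\overline\Omega\cap\overline B_r(x_0),\qquad |g-p\cdot\nu|\le a\ \text{ on }\partial\Omega\cap\overline B_r(x_0).
$$

The second condition is vacuous when the ball misses the boundary. Fix $\rho\in(0,1/4)$ with $C_0\rho^{\bar\alpha}<\rho^\alpha$, and put $C_1=C_0+1$.

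**Lemma 3.** *There is $\varepsilon\in(0,1/8]$ with the following property. Suppose a normalized solution is $(p,a)$-flat in $B_r(x_0)$, where*

$$
r\le\varepsilon,\qquad r^\alpha(1+|p|)\le\varepsilon a. \tag{11}
$$

*Then it is $(p',\rho^\alpha a)$-flat in $B_{\rho r}(x_0)$ for some $p'$ with $|p'-p|\le C_1a$.*

*Proof.* Suppose there are counterexamples with $\varepsilon=\varepsilon_k\to0$. The objects $u,F,f,g,x_0,r,p,a$ all depend on $k$, but we omit this index. Let $\Omega_k=(\Omega-x_0)/r$. We verify (H1)–(H3), passing to subsequences freely.

*The domains.* If $B_2\subset\Omega_k$ for all $k$, take $\gamma_k\equiv-2$. Otherwise we may assume that every $\partial\Omega_k$ meets $B_2$ and that the centres $x_0$ converge to some $x_*\in\partial\Omega$. Rotate the coordinates so that $\nu(x_*)=e_n$. Near $x_*$ we have $\Omega=\{x_n>\gamma(x')\}$ with $D\gamma(x_*')=0$. The rescaled graphs $\gamma_k$ meet $B_2$, satisfy $\gamma_k(0)\le0$, and have gradients tending uniformly to zero. So a subsequence converges in $C^1$ to a constant $-t\le0$. By (10), the inequality in (H1) holds with constant $\kappa r\to0$.

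*The boundary data.* On $\partial\Omega_k\cap\overline B_1$ let

$$
h_k(y)=a^{-1}(g-p\cdot\nu)(x_0+ry).
$$

Flatness gives $|h_k|\le1$, and (11) gives $\operatorname{osc}h_k\le Cr^\alpha(1+|p|)/a\le C\varepsilon_k$. So we may assume that $h_k-c\to0$ uniformly for a constant $c\in[-1,1]$. If these boundary sets are empty, take $c=0$.

*The equation.* Define

$$
v_k(y)=\frac{u(x_0+ry)-u(x_0)-r\,p\cdot y}{ar}-c\,y_n .
$$

Then $|v_k|\le2$ on $D_k$ and $v_k(0)=0$. The function $v_k$ solves the problem in (H3) with

$$
\xi_k=-\frac pa-ce_n,\qquad F_k(M,y)=\frac ra F\Big(\frac arM,\,x_0+ry\Big),
$$

$$
f_k(y)=\frac{r}{a^{1+\beta}}f(x_0+ry),\qquad g_k=h_k-c\,e_n\cdot\nu_k .
$$

The operator $F_k$ satisfies (2), and

$$
|F_k(0,y)|\le r/a\le\varepsilon_k,\qquad |F_k(M,y)-F_k(M,\tilde y)|\le\omega(2r)\|M\|.
$$

Since $\alpha(1+\beta)\le1$, we have $|f_k|\le(r^\alpha/a)^{1+\beta}\le\varepsilon_k$. Finally, $g_k\to0$ uniformly. Thus (H1)–(H3) hold with some $\delta_k\to0$.

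*Conclusion.* Let $v$ be the limit given by Lemma 2, so that $v(0)=0$. By Theorem A, $q=Dv(0)$ satisfies $|q|\le C_0$. Put $p'=p+a(q+ce_n)$. Then $|p'-p|\le C_1a$, and $(p',\rho^\alpha a)$-flatness in $B_{\rho r}(x_0)$ means exactly that

$$
|v_k(y)-q\cdot y|\le\rho^{1+\alpha}\ \text{ on }\overline\Omega_k\cap\overline B_\rho,\qquad|g_k-q\cdot\nu_k|\le\rho^\alpha\ \text{ on }\partial\Omega_k\cap\overline B_\rho .
$$

One of these inequalities must fail for infinitely many $k$. If it is the first, (8) and Theorem A give a point $y\in\overline H\cap\overline B_\rho$ with

$$
\rho^{1+\alpha}\le|v(y)-q\cdot y|\le C_0\rho^{1+\bar\alpha}.
$$

If it is the second, (H1) and Theorem A give a point $y\in\partial H\cap\overline B_\rho$ with

$$
\rho^\alpha\le|q\cdot e_n|=|\partial_nv(0)-\partial_nv(y)|\le C_0\rho^{\bar\alpha}.
$$

Both contradict the choice of $\rho$. ∎

**Iteration.** Let $C_2=C_1/(1-\rho^\alpha)$. Choose $r_0\in(0,\varepsilon]$ with $r_0^\alpha(1+C_2)\le\varepsilon$, and put

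$$
a_0=2/r_0,\qquad r_j=\rho^jr_0,\qquad a_j=\rho^{j\alpha}a_0 .
$$

Fix $x_0\in K$. We construct vectors $p_j$ such that $u$ is $(p_j,a_j)$-flat in $B_{r_j}(x_0)$ and $|p_{j+1}-p_j|\le C_1a_j$. By the normalization, we can start with $p_0=0$. Given $p_0,\dots,p_j$, we have $|p_j|\le C_2a_0$. Since $a_0\ge1$,

$$
r_j^\alpha(1+|p_j|)\le\rho^{j\alpha}r_0^\alpha(1+C_2)a_0\le\varepsilon a_j .
$$

So Lemma 3 applies and gives $p_{j+1}$.

The sequence $p_j$ converges to a vector $P(x_0)$ with $|P(x_0)-p_j|\le C_2a_j$. In particular $|P(x_0)|\le C_2a_0$. For $x\in\overline\Omega$ with $0<|x-x_0|\le r_0$, choose $j$ with $r_{j+1}<|x-x_0|\le r_j$. Then

$$
|u(x)-u(x_0)-P(x_0)\cdot(x-x_0)|\le(1+C_2)a_jr_j\le C|x-x_0|^{1+\alpha}. \tag{12}
$$

Thus $u$ is differentiable at every point of $K$, with bounded gradient $Du=P$.

Finally, choose $d_0\in(0,r_0/2]$ so that $\Omega\cap B_d(x_0)$ contains a ball of radius $d/4$ whenever $x_0\in K$ and $0<d\le d_0$. Let $x_0,x_1\in K$ with $0<d=|x_0-x_1|\le d_0$. Subtracting the expansions (12) at $x_0$ and $x_1$ shows that an affine function with gradient $P(x_0)-P(x_1)$ is bounded by $Cd^{1+\alpha}$ on that ball. Hence

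$$
|P(x_0)-P(x_1)|\le C|x_0-x_1|^\alpha .
$$

For $d>d_0$ the same inequality follows from the bound on $P$. So $\|u\|_{C^{1,\alpha}(K)}\le C$, and undoing the normalization gives (4). ∎
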